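# Can a single scale explain the $B\to K\nu\bar\nu$ excess at Belle II and fix the Dark Matter mass?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model in which the mass and the production rate of the invisible 2 GeV boson favoured by the Belle II $B^+\to K^++\text{invisible}$ data derive from one scale, which also determines the dark matter (DM) mass. The boson is the pseudo-Goldstone boson of the anomaly-free symmetry $3B_3-L$, whose breaking generates $V_{cb}$ and $V_{ub}$. Its quark couplings are fixed by the CKM matrix, and the excess requires a decay constant $f\simeq6\times10^6$ GeV. If only a $\mathbb Z_5$ subgroup is exact, a unique dimension-five operator gives the boson a mass. With a Planck-suppressed coefficient of order one, this mass is about 2 GeV. Anomaly cancellation fixes the coupling to the DM candidate, a right-handed neutrino produced by freeze-in. When the other two right-handed neutrinos weigh 0.4–0.8 GeV, the relic abundance gives a DM mass of 0.29–0.36 MeV for $\mathrm{BR}(B^+\to K^+a)=9\times10^{-6}$.

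## I. Introduction

The Belle II measurement [1]

$$\mathrm{BR}(B^+\to K^+\nu\bar\nu)=(2.3\pm0.7)\times10^{-5}\tag{1}$$

lies $2.7\sigma$ above the Standard Model (SM) short-distance prediction of $(4.97\pm0.37)\times10^{-6}$ [2]. The additional events cluster in missing mass, which suggests a two-body decay $B^+\to K^+X$ [3, 4]. For a narrow invisible boson, an analysis of the public likelihood finds [5]

$$m_X=2.1^{+0.2}_{-0.1}\ \text{GeV},\qquad \mathrm{BR}(B^+\to K^+X)=9.2^{+1.8}_{-3.4}\times10^{-6}.\tag{2}$$

A dedicated Belle search excludes this interpretation at the masses it tests. However, it vetoes a window that overlaps the favoured range between about 2.00 and 2.11 GeV [6, 7]. We therefore take $m_X=2$ GeV and a branching ratio of $9\times10^{-6}$ as reference values.

Several works connect the excess to DM. Refs. [8–10] use scalar mediators or vector-like quarks, and obtain the relic abundance from freeze-out.

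Calibbi, Li, Mukherjee and Schmidt [11] proposed two models with fermionic DM. Their dark photon reaches the Belle II rate only at $2\sigma$, because of the limit on $B\to K^*+\text{inv}$. Their axion-like particle (ALP) fits the rate and produces DM by freeze-in, but it is described by an effective Lagrangian in which the mass and all couplings are free. The DM mass can then lie anywhere between 15 keV and 1 GeV. The ALP escapes the detector only if its flavour-diagonal couplings are not much larger than its $b$–$s$ coupling, which is atypical of flavour models.

More recently, Ref. [12] generated the $b$–$s$ coupling of a $Z'$ with a top partner and used resonant freeze-out. Ref. [13] studied an ALP with electroweak couplings and a low reheating temperature. In these models too, the mediator mass and the $b$–$s$ coupling are unrelated inputs.

We give an ultraviolet completion of the ALP portal that removes this freedom. It has three properties that, to our knowledge, no earlier explanation combines.

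1. The mass of the boson and its production rate are functions of the same scale. The observed pair of values corresponds to an order-one Planck-suppressed operator.
2. Its diagonal axial couplings to light quarks are of second order in the CKM mixing, so visible decays are suppressed by symmetry.
3. Its coupling to DM is fixed, so the Belle II rate determines the DM mass without a resonance condition.

The ingredients are known individually. They are familons and majorons [14], gravity-induced Goldstone masses [15], ALPs from discrete flavour symmetries [16], and $b$–$s$ couplings from vector-like quarks [17]. We also use the spectrum with one DM and two seesaw right-handed neutrinos [18], and freeze-in from boson decays [19]. Decays of a $B$-produced boson to sterile neutrinos were studied in Ref. [20]. The closest use of third-generation baryon number for the excess is the gauged $B_3-L_3$ model of Ref. [3], where the boson mass is a free parameter.

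Section II presents the model, its contribution to $B$ decays and the DM production. We conclude in Section III.

## II. Familon portal model

We add to the SM a complex scalar $\Phi$, a vector-like down-type quark $D$, three right-handed neutrinos $N_I$ and three superheavy singlet fermions $S_I$. Their charges under $F=3B_3-L$ are

| Fields | $F$ |
|---|---|
| $q_3,\ u_3,\ d_3,\ \Phi$ | $+1$ |
| $\ell_{1,2,3},\ e_{1,2,3},\ N_{1,2,3}$ | $-1$ |
| $q_{1,2},\ u_{1,2},\ d_{1,2},\ H,\ D_{L,R},\ S_{1,2,3}$ | $0$ |

Once the quark charges are chosen and lepton universality is assumed, anomaly cancellation fixes the second row:

- The $SU(2)^2F$ anomaly is proportional to $3+3F_\ell$, so $F_\ell=-1$.
- The Yukawa couplings give the same charge to $e_i$ and to the seesaw neutrinos $N_{2,3}$.
- The gravitational anomaly then requires $N_1$, with charge $-1$.

The colour and cubic anomalies vanish because the charges are vector-like. The $Y^2F$ anomaly is $-\frac32+3\cdot\frac12=0$, and $YF^2$ vanishes family by family.

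We take as exact only the $\mathbb Z_5$ subgroup of $U(1)_F$, and a $\mathbb Z_2$ under which $N_1$ and $S_1$ are odd. Both can be gauged. The stable fermion $\chi\equiv N_1$ is the DM candidate.

Every field has $|F|\le1$, so an operator that preserves $\mathbb Z_5$ but violates $F$ contains at least five fields. Hence $U(1)_F$ is an accidental symmetry of the renormalisable theory. At dimension five all five fields must be scalars, and the only such operator is

$$V\supset-\frac{c}{5!}\frac{\Phi^5}{M_{\rm Pl}}+\text{h.c.},\qquad M_{\rm Pl}=2.435\times10^{18}\ \text{GeV}.\tag{3}$$

A rephasing of $\Phi$ makes $c$ positive. We write $\Phi=(f+\rho)e^{ia/f}/\sqrt2$ and expand the resulting $\cos(5a/f)$ to find

$$m_a^2=\frac{5c}{48\sqrt2}\,\frac{f^3}{M_{\rm Pl}}.\tag{4}$$

The Yukawa and mass terms are

$$\begin{aligned}-\mathcal L={}&Y^u_{ij}\bar q_i\tilde Hu_j+Y^d_{ij}\bar q_iHd_j+y_t\bar q_3\tilde Hu_3+y_b\bar q_3Hd_3\\&+h_i\bar q_iHD_R+\bar D_L\,(M_DD_R+\kappa\,\Phi^*d_3)\\&+Y^e\bar\ell He+Y^\nu\bar\ell\tilde HN+y\,\Phi\,\bar SN+\tfrac12M_S\,\bar SS^c+\text{h.c.},\end{aligned}\tag{5}$$

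where $i,j=1,2$ and the indices in the last line are implicit. Integrating out the $S_I$ gives Majorana masses $y^2f^2/(2M_S)$ to the $N_I$. For $M_S=10^{13}$ GeV, the masses needed below correspond to $y\approx0.6$ for $N_{2,3}$ and $y\approx0.01$ for $\chi$. We take $N_{2,3}$ to be a nearly degenerate pair of mass $m_N$, as in Ref. [18].

Define $\tan\alpha=\kappa f/(\sqrt2M_D)$, with $\sin\alpha\lesssim0.1$. The light right-handed combination is $d_3'=\cos\alpha\,d_3-\sin\alpha\,D_R$. Up to terms of order $v^2/M_D^2$, the down-type Yukawa matrix is

$$\begin{pmatrix}Y^d&-h\sin\alpha\\0&y_b\cos\alpha\end{pmatrix}.\tag{6}$$

Any matrix takes this form after a right-handed rotation, so all quark masses and mixings can be reproduced.

The up-type matrix is block diagonal, and therefore $q_3=(t_L,\sum_jV_{tj}d_{Lj})$, where $d_j$ now denotes the mass eigenstates. In the mass basis the third row of the down mass matrix is $V_{tj}m_j$. Comparison with Eq. (6) gives

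$$d_3'=\frac1{\bar m}\sum_jV_{tj}m_jd_{Rj},\qquad \bar m^2=\sum_j|V_{tj}|^2m_j^2 .$$

The redefinition $\psi\to e^{iFa/f}\psi$ removes $a$ from Eq. (5). It generates no couplings to gauge bosons, since $F$ is anomaly free. What remains is $\mathcal L=-J^\mu\partial_\mu a/f$, with

$$\begin{aligned}J^\mu={}&\sum_{i,j=d,s,b}V_{ti}^*V_{tj}\,\bar d_i\gamma^\mu\Big(P_L+\cos^2\!\alpha\,\frac{m_im_j}{\bar m^2}P_R\Big)d_j+\bar t\gamma^\mu t\\&-\bar e\gamma^\mu e-\bar\nu\gamma^\mu P_L\nu-\frac12\sum_I\bar N_I\gamma^\mu\gamma_5N_I .\end{aligned}\tag{7}$$

Diagonal vector currents do not contribute to ALP decays. The diagonal axial couplings, in the convention of Ref. [11] and up to corrections of order $m_s^2/m_b^2$, are

$$\begin{gathered}C^A_{uu}=C^A_{cc}=C^A_{tt}=C^A_{\ell\ell}=0,\qquad C^A_{dd}=|V_{td}|^2,\qquad C^A_{ss}=|V_{ts}|^2,\\ C^A_{bb}=\sin^2\alpha-|V_{ts}|^2-|V_{td}|^2.\end{gathered}\tag{8}$$

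The strange-quark coupling is thus 25 times smaller than the $b$–$s$ coupling.

Loops preserve this counting. A rephasing of the third quark family can be compensated by a rephasing of $\kappa$. An amplitude without external third-family quarks therefore depends on $\kappa$ only through $|\kappa|^2$. At $\kappa=0$, the ALP reaches charged fermions only through the squared neutrino Yukawa couplings, which are below $10^{-12}$. In particular, $C^A_{tt}=0$ removes the usual top-induced running [21].

### A. Contribution to $B\to K^{(*)}+$ invisible

The right-handed $b$–$s$ coupling in Eq. (7) is a 2% correction to the amplitude, which we drop. The branching ratios are then [3]

$$\mathrm{BR}(B\to Ka)=\frac{\tau_Bm_B^3}{64\pi}\frac{|V_{ts}V_{tb}|^2}{f^2}\Big(1-\frac{m_K^2}{m_B^2}\Big)^2f_0^2(m_a^2)\,\lambda_K^{1/2},\tag{9}$$

$$\mathrm{BR}(B\to K^*a)=\frac{\tau_Bm_B^3}{64\pi}\frac{|V_{ts}V_{tb}|^2}{f^2}\,A_0^2(m_a^2)\,\lambda_{K^*}^{3/2},\tag{10}$$

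where $\lambda_M=\lambda(1,m_M^2/m_B^2,m_a^2/m_B^2)$ is the Källén function. At $m_a=2$ GeV we have $\lambda_K=0.714$ and $\lambda_{K^*}=0.669$. We use $|V_{ts}V_{tb}|=0.041$, and $f_0=0.37$ and $A_0=0.47$ as tabulated in Ref. [13]. This gives

$$\mathcal B\equiv\mathrm{BR}(B^+\to K^+a)=\frac{3.5\times10^8\ \text{GeV}^2}{f^2},\qquad f=6.2\times10^6\ \text{GeV}\,\Big(\frac{9\times10^{-6}}{\mathcal B}\Big)^{1/2}.\tag{11}$$

Eliminating $f$ with Eq. (4) yields our first result. For $m_a$ near 2 GeV,

$$\boxed{\ \mathcal B=1.3\times10^{-5}\ c^{2/3}\Big(\frac{2\ \text{GeV}}{m_a}\Big)^{4/3}\ }\tag{12}$$

The interval for $\mathcal B$ in Eq. (2) corresponds to $c=0.3$–$0.7$.

The coefficient $c$ is not calculable, and its value depends on the normalisation in Eq. (3). With the unreduced Planck mass it is five times larger, and without the symmetry factor it is 120 times smaller. Eq. (12) is therefore an order-of-magnitude relation. It is nevertheless selective. At the same $f$, a $\mathbb Z_6$ symmetry would give $m_a\approx2$ keV, and a $\mathbb Z_4$ symmetry would give $m_a\sim f$.

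The ALP decays to the right-handed neutrinos with

$$\Gamma(a\to N_IN_I)=\frac{m_am_I^2}{4\pi f^2}\sqrt{1-\frac{4m_I^2}{m_a^2}}.\tag{13}$$

For $m_N=0.4$–$0.8$ GeV, the total width is $\Gamma_a=(1.2\text{–}3.2)\times10^{-15}$ GeV. The $N_{2,3}$ travel hundreds of kilometres (Section II C), so this decay is invisible.

We estimate the hadronic width from the perturbative expressions [11, 21]

$$\Gamma_{\rm had}\simeq\frac{(C^A_{ss}+C^A_{dd})^2\alpha_s^2m_a^3}{32\pi^3f^2}\Big(1+\frac{83\alpha_s}{4\pi}\Big)+\frac{3(C^A_{ss})^2m_am_s^2}{8\pi f^2}\approx3\times10^{-22}\ \text{GeV},\tag{14}$$

with $\alpha_s=0.3$ and $m_s=93$ MeV. The bottom loop is suppressed by $m_a^2/(12m_b^2)$ and changes the gluonic amplitude by less than 10%. The visible branching ratio is a few times $10^{-7}$ at most, and charged-lepton modes are absent at tree level. The LHCb searches for $B\to K^{(*)}a(\to\mu\mu)$ [22] are therefore irrelevant.

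The other flavour channels are fixed by the same current:

$$\frac{\mathrm{BR}(B^0\to K^{*0}a)}{\mathcal B}=0.61\,\frac{A_0^2}{f_0^2}\simeq1.0,\qquad \frac{\mathrm{BR}(B^+\to\pi^+a)}{\mathcal B}=0.044\Big(\frac{f_0^{B\pi}}{f_0^{BK}}\Big)^2.\tag{15}$$

We add the SM rate of $9.0\times10^{-6}$ [23] to the first of these and impose $\mathrm{BR}(B^0\to K^{*0}+\text{inv})<1.8\times10^{-5}$ [24]. This allows $\mathcal B\lesssim9\times10^{-6}$, with a form-factor uncertainty of about 20%. The model thus reaches the central value of Eq. (2), although it lies close to the limit there. The same criterion restricts the dark photon of Ref. [11] to $5\times10^{-6}$.

### B. Dark Matter freeze-in production

We assume that $\Phi$ has its vacuum value during inflation and that the symmetry is never restored, so no domain walls form. We also assume that the inflaton does not produce $\chi$ directly. The reheating temperature satisfies $10\ \text{GeV}\lesssim T_{\rm RH}\lesssim10^5$ GeV, well below the masses of $\rho$ and $D$.

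DM is then produced by $a\to\chi\chi$, with the width $\Gamma_\chi$ given by Eq. (13). Scattering processes such as $aa\to\chi\chi$ carry a further factor $1/f$ in the amplitude. Their relative contribution is of order $T_{\rm RH}m_a/f^2\lesssim10^{-8}$.

We use Maxwell–Boltzmann statistics and the SM degrees of freedom $g$ and $g_s$ of Ref. [25]. The Hubble rate is $H=(\pi/3)\sqrt{g/10}\,T^2/M_{\rm Pl}$. The history has three stages.

**Equilibrium.** The reaction $a\leftrightarrow NN$ is fast, so $a$ and $N_{2,3}$ form one fluid with $\mu_a=2\mu_N$. This reaction conserves $\mathcal N=n_a+n_N/2$. The fluid exchanges particles with the SM through $b\leftrightarrow sa$, for which Eq. (7) gives

$$\Gamma_b=\frac{|V_{ts}V_{tb}|^2m_b^3}{32\pi f^2}\Big(1-\frac{m_a^2}{m_b^2}\Big)^2=2.5\times10^{-17}\ \text{GeV}\qquad(m_b=4.5\ \text{GeV}).\tag{16}$$

Let $x=m_a/T$, $x_b=m_b/T$ and $z=m_N/T$. Then

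$$\dot{\mathcal N}+3H\mathcal N=\gamma_b\,(1-e^{\mu_a/T}),\qquad \gamma_b=12\,\Gamma_b\,\frac{T^3}{2\pi^2}\,x_b^2K_1(x_b).$$

Near equilibrium, $\delta\mathcal N=(n_a+n_N/4)\,\mu_a/T$. The $N_{2,3}$ have four spin states in total, so the relaxation rate in Hubble units is

$$\mathcal R=\frac{12\,\Gamma_b\,x_b^2K_1(x_b)}{H\,[\,x^2K_2(x)+z^2K_2(z)\,]}.\tag{17}$$

Table I shows that the fluid is in equilibrium from $x\approx1$ until $x_d\approx5$. Varying $m_b$ between 4.2 and 4.8 GeV moves $x_d$ by about 10% at most.

| $x$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $g$ | 80 | 73 | 67 | 62 | 58 | 54 |
| $g_s$ | 80 | 72 | 65 | 60 | 55 | 52 |
| $10^3\,G$ | 1.44 | 1.72 | 2.04 | 2.35 | 2.66 | 2.98 |
| $x^3K_1(x)$ | 0.60 | 1.12 | 1.08 | 0.80 | 0.51 | 0.29 |
| $\mathcal R$ | 9 | 13 | 7 | 2.8 | 0.8 | 0.2 |

*Table I. Thermal quantities for the reference values, with $m_N=0.6$ GeV in the last row. The function $G$ is defined in Eq. (20).*

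The DM yield obeys $dY_\chi/dt=2\Gamma_\chi\,n_a\langle m_a/E\rangle/s$, where $s=2\pi^2g_sT^3/45$. In equilibrium, $n_a\langle m_a/E\rangle=m_a^2TK_1(x)/(2\pi^2)$. Integration gives

$$Y_\chi=\frac{135\sqrt{10}}{8\pi^6}\,\frac{m_\chi^2M_{\rm Pl}}{f^2m_a}\,\frac{I}{\Delta},\tag{18}$$

where $\Delta$ is the later entropy dilution, and

$$I=\int_0^{x_d}dx\,x^3K_1(x)\,G(x)+\frac{x^4K_1(x)}{g_s\sqrt g}\bigg|_{x_d}J,\tag{19}$$

$$G=\frac{1}{g_s\sqrt g}\Big(1+\frac13\frac{d\ln g_s}{d\ln T}\Big).\tag{20}$$

The factor $J$ describes production after decoupling and is computed next. With the entries of Table I,

$$I=(7.6+6.0\,J)\times10^{-3}.\tag{21}$$

The region $x<1$ supplies only 3% of $I$, so the initial ALP abundance is unimportant.

**Decoupled fluid.** For $x>x_d$ the fluid expands adiabatically, with its own temperature $T'$ and with $\xi=\mu_N/T'$. At decoupling the ALPs carry at most 6% of $\mathcal N$, so we neglect them in the equation of state.

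Now let $z=m_N/T'$ and $\eta(z)=zK_1(z)/K_2(z)$. The entropy per particle is $4+\eta-\xi$, and the density is proportional to $e^\xi K_2(z)/z$. Conservation of entropy and particle number gives

$$\xi=\eta(z)-\eta(z_d),\qquad R^3=e^{-\xi}\,\frac{z\,K_2(z_d)}{z_d\,K_2(z)},\tag{22}$$

where $R$ is the scale factor, normalised to one at decoupling.

The ALP source is proportional to $e^{2\xi}K_1(x')/x'$, with $x'=m_a/T'$. Using $s\propto R^{-3}$ and $H\propto R^{-2}$, we obtain

$$J=\int_0^\infty w\,d\ln R,\qquad w=R^5e^{2\xi}\,\frac{x_d\,K_1(x')}{x'\,K_1(x_d)}.\tag{23}$$

Table II lists the integrand. The trapezoidal rule with an exponential tail gives the values of $J$ shown there.

The rate of $a\leftrightarrow NN$ per neutrino is $2\Gamma_an_a\langle m_a/E\rangle/n_N$, which exceeds $200\,wH$. The fluid description therefore holds over the range that contributes to $J$.

| $m_N$ [GeV] | $x'=7.5$ | $10$ | $15$ | $20$ | $25$ | $J$ |
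|---|---|---|---|---|---|---|
| 0.4 | 0.36, 0.53 | 0.61, 0.21 | 0.93, 0.02 | – | – | 0.40 |
| 0.6 | 0.34, 0.79 | 0.57, 0.47 | 0.86, 0.12 | 1.06, 0.02 | – | 0.55 |
| 0.8 | 0.32, 1.21 | 0.54, 1.15 | 0.82, 0.75 | 1.00, 0.40 | 1.14, 0.19 | 1.05 |

*Table II. The pairs $(\ln R,\,w)$ from Eqs. (22) and (23). Each row starts from $(0,1)$ at $x'=5$. Dashes denote $w<0.01$.*

**Decay of $N_{2,3}$.** After the ALPs have disappeared, the neutrino yield is

$$Y_N=\frac{45}{4\pi^4g_s}\big[\,4z_d^2K_2(z_d)+2x_d^2K_2(x_d)\,\big].\tag{24}$$

These neutrinos decay to SM particles through their mixing with the active ones, with lifetime $\tau_N$. Let $T_N=0.86\ \text{MeV}\,(\tau_N/\text{s})^{-1/2}$ be the temperature at $t=\tau_N$ in a radiation-dominated universe.

Integrating $dS=dQ/T$ to first order gives $\Delta-1=\Gamma(3/2)\,m_NY_N/T_N$, with $\Gamma(3/2)=0.89$. In the opposite limit of large dilution, the result of Ref. [26] is $\Delta=1.0\,m_NY_N/T_N$. We therefore use

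$$\Delta\simeq1+0.9\,\frac{m_NY_N}{T_N},\tag{25}$$

which reproduces both limits to about 10%.

The observed abundance $\Omega h^2=0.12$ [27] corresponds to $m_\chi Y_\chi=4.37\times10^{-10}$ GeV. Inserting Eq. (11) into Eq. (18) gives our second result:

$$\boxed{\ m_\chi=0.29\ \text{MeV}\,\Big[\Delta\;\frac{10^{-2}}{I}\;\frac{9\times10^{-6}}{\mathcal B}\;\frac{m_a}{2\ \text{GeV}}\Big]^{1/3}\ }\tag{26}$$

No adjustable DM coupling appears in this expression.

### C. Discussion

**The lifetime of $N_{2,3}$.** Big bang nucleosynthesis requires $\tau_N\lesssim0.02$ s [28]. For two nearly degenerate neutrinos heavier than 0.33 GeV (0.36 GeV for inverted ordering), this bound can be met consistently with oscillation data and accelerator searches [29].

Short lifetimes are limited by proton beam dumps, where $B$ decays produce ALPs. The sensitivity of CHARM to this source was pointed out in Ref. [30]. We make only an order-of-magnitude estimate.

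CHARM collected $2.4\times10^{18}$ protons at 400 GeV. With $1.6\times10^{-7}$ $b\bar b$ pairs per proton [31] and $\Gamma_b\tau_B\approx6\times10^{-5}$, this gives $N_a\approx5\times10^7$ ALPs. Take them to be isotropic in the proton–nucleon frame, which has boost $\gamma=14.6$, with momentum $p_*=2.2$ GeV and energy $E_*=3$ GeV.

In the forward direction the laboratory momenta are $p_\pm=\gamma(E_*\pm p_*)$, with angular densities $p_\pm^2/(4\pi p_*^2)$. For a long-lived particle, the number of decays in a volume $V\approx315\ \text{m}^3$ at a distance $L\approx500$ m is then

$$N_{\rm dec}\approx N_a\,\frac{V}{L^2c\tau}\,\frac{\gamma\,m_aE_*}{2\pi p_*^2}\approx\frac{2\times10^5\ \text{m}}{c\tau}.\tag{27}$$

In our model each ALP gives two neutrinos with about half of its momentum. This replaces $\tau$ by $\tau_N$ and multiplies Eq. (27) by $4m_N/m_a$. Fewer than one decay is expected for $\tau_N\ge2\times10^{-3}$ s, even before branching ratios and efficiencies. We adopt the window

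$$2\times10^{-3}\ \text{s}\le\tau_N\le2\times10^{-2}\ \text{s}.\tag{28}$$

For the visibly decaying ALP of Ref. [11], with $c\tau\sim100$ m, Eq. (27) gives about $10^3$ decays. This is not an exclusion, since we have not evaluated the efficiency for hadronic final states. It does show that escaping the Belle II detector may not be enough.

**The DM mass.** Table III evaluates Eq. (26) across the window (28).

| $m_N$ [GeV] | $10^2\,I$ | $m_NY_N$ [MeV] | $\Delta$ | $m_\chi$ [MeV] |
|---|---|---|---|---|
| 0.4 | 1.00 | 5.6 | 1.26–1.84 | 0.32–0.36 |
| 0.6 | 1.09 | 6.9 | 1.32–2.02 | 0.31–0.36 |
| 0.8 | 1.39 | 7.2 | 1.34–2.07 | 0.29–0.33 |

*Table III. Results for $m_a=2$ GeV and $\mathcal B=9\times10^{-6}$. The ranges correspond to Eq. (28).*

Varying $\mathcal B$ over the interval in Eq. (2) widens the range to 0.27–0.42 MeV.

The calculation assumes classical statistics, sudden decoupling and the simplified equation of state in Eq. (22). We estimate their combined effect on $I/\Delta$ at 30%, which is 10% in $m_\chi$. Additional scattering processes, including the weak interactions of $N_{2,3}$, can only delay decoupling. In the limit of permanent equilibrium one has $I\approx1.0\times10^{-2}$ and $\Delta=1$, so that $m_\chi=0.29$ MeV, which is still within the range of Table III. We have not treated $m_N$ close to $m_a/2$, where the ALPs persist for longer and $m_\chi$ decreases.

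The DM mass exceeds the Lyman-$\alpha$ bound for freeze-in, about 15 keV [32], by a factor of twenty. Its pseudoscalar coupling $m_\chi/f\approx5\times10^{-11}$ is too small to thermalise it or to give a direct detection signal.

**Why $N_{2,3}$ should be light.** If $a\to NN$ were closed, the ALP would freeze out with $Y_a\sim10^{-4}$ and decay at $T\sim20$ MeV, according to Eq. (14). These late decays would dominate DM production, and the relic abundance would require $m_\chi\sim60$ keV. Such particles are born with $p/T\sim50$ and are too warm by about an order of magnitude. This estimate indicates that a light $\chi$ must be accompanied by a heavy neutral lepton below $m_a/2$.

**Tests.** Eq. (15) predicts a longitudinally polarised $B\to K^*a$ signal as large as the SM rate of $B\to K^*\nu\bar\nu$. It also predicts $\mathrm{BR}(B^+\to\pi^+a)\approx2\times10^{-7}$ at the same missing mass. Since the ALP is narrow, a hadronic-tag search that covers the region vetoed in Ref. [6] would test the model directly.

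SHiP is designed for $6\times10^{20}$ protons, with a geometric factor $V/L^2$ about a hundred times that of CHARM. Scaling Eq. (27) gives of order $10^2$ or more $N_{2,3}$ decays in its volume throughout the window (28), before efficiencies.

## III. Conclusions

We have identified the boson suggested by the Belle II excess with the pseudo-Goldstone boson of $3B_3-L$. The breaking that mixes the third quark family with the other two fixes the $b$–$s$ coupling to $V_{ts}^*V_{tb}/f$. It leaves the diagonal axial couplings to light quarks at second order. The excess requires $f\simeq6\times10^6$ GeV, and at this scale the only dimension-five operator that violates the symmetry gives a mass of the observed size.

The same symmetry fixes the coupling to DM. In the ALP portal of Ref. [11] the DM mass ranges over almost five orders of magnitude. Here it is 0.29–0.36 MeV at the reference branching ratio, for $m_N=0.4$–$0.8$ GeV, with an estimated theoretical uncertainty of 10%.

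The model needs more fields than the effective theory. It does not explain the hierarchy between the weak scale and $f$, and the relation between mass and rate involves an uncalculable coefficient. The beam-dump event numbers are estimates that call for a detector-level study. The main predictions do not depend on these open points: a narrow peak near 2 GeV with nearly equal rates in the $K$ and $K^*$ channels, and long-lived heavy neutral leptons below 1 GeV.
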